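\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\N}{\mathbb N}
\newcommand{\m}{\mathfrak m}
\newcommand{\bP}{\mathbf P}
\newcommand{\bU}{\mathbf U}
\newcommand{\bW}{\mathbf W}
\newcommand{\bO}{\mathbf\Omega}
\newcommand{\tP}{\widetilde P}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
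\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Factorizations in arbitrary codimension]{Minimal free resolutions from matrix factorizations over noncommutative complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cassidy, Conner, Kirkman and Moore showed that minimal free resolutions over a noncommutative hypersurface eventually come from twisted matrix factorizations. We extend their theorem to quotients of a left noetherian connected graded algebra of finite global dimension by a regular sequence of normal elements of any length. After an extension of scalars to a division ring, every minimal resolution eventually comes from a higher matrix factorization in the sense of Eisenbud and Peeva. As a consequence, Betti numbers are eventually constant or eventually strictly increasing.

A resolution with bounded Betti numbers needs no extension of scalars. After an explicit and optimal number of steps, it is a direct sum of complexes given by twisted matrix factorizations. These conclusions fail for general normalizing sequences, and one of our examples answers a question of Kirkman, Kuzmanovich and Zhang.
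\end{abstract}

\maketitle

\section*{Introduction}

Over a commutative hypersurface, the tail of every minimal free resolution is determined by a matrix factorization. Eisenbud proved this in \cite{Ei}, where he also showed that over any complete intersection a resolution with bounded Betti numbers becomes periodic. Eisenbud and Peeva \cite{EP} later described the tails of all minimal resolutions over a complete intersection by means of higher matrix factorizations.

The hypersurface theorem was made noncommutative by Cassidy, Conner, Kirkman and Moore \cite[Theorem 4.7]{CCKM}. For a left noetherian Artin--Schelter (AS) regular algebra $A$ of dimension $d$ and a homogeneous regular normal element $f$, they showed that the minimal resolution of a finitely generated graded $A/(f)$-module comes from a twisted matrix factorization of $f$ after $d+1$ steps. Mori and Ueyama \cite{MU} related such factorizations to totally reflexive modules over a larger class of algebras.

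Less is known in higher codimension. Bergh \cite{Be} characterized twisted periodic modules over Artin algebras under a finite generation hypothesis, and Bergh and Erdmann \cite{BE} studied twisted factorizations for four-dimensional quantum complete intersections. For quotients of skew polynomial rings, Ferraro and Moore \cite{FM} computed the Ext algebra, and Ferraro, Moore and Pollitz \cite{FMP} constructed cohomology operators for the modules that respect the color grading. Chen \cite{Ch} described stable categories of Gorenstein projective modules in every codimension by cubes of factorizations. He notes that these do not appear to produce minimal resolutions, and that it is unclear how the factorizations of \cite{EP} could work over noncommutative rings. One obstacle is that the commutative arguments begin with generic linear combinations of the defining equations, and a linear combination of normal elements is rarely normal.

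In the following theorems, $A$ is a left noetherian, connected, $\N$-graded algebra over a field $k$, and $f_1,\dots,f_c\in A_+$ is a regular sequence of homogeneous elements, each of which is normal in $A$. We put $B=A/(f_1,\dots,f_c)$. We let $M$ be a finitely generated graded left $B$-module with $\pd_AM<\infty$, with minimal graded free $B$-resolution $\bP$ and Betti numbers $\beta_n=\rank P_n$. The condition $\pd_AM<\infty$ is automatic when $A$ is AS-regular. Nothing is assumed about the orders of the normalizing automorphisms or about their effect on $M$.

We remove the obstacle by enlarging $k$ to a noncommutative division ring $D$. This produces a local ring $S$, a completion of $D\otimes_kA$, in which each $f_i$ is a unit multiple of a central element. The ring $S$ does not depend on $M$, and passing from $B$ to $R=S/(f_1,\dots,f_c)$ preserves minimal resolutions.

\begin{introthm}[Theorem \ref{allModules}]\label{thmA}
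The ideal $(f_1,\dots,f_c)$ of $S$ is generated by a central regular sequence $g_1,\dots,g_c$ with the following property. For every $n\gg0$, the complex $R\otimes_B\bP_{\ge n}$ is the resolution $\bO(\varphi,\tau)$ constructed from a minimal higher matrix factorization $(\varphi,\tau)$ of $g_1,\dots,g_c$.
\end{introthm}

Some extension of scalars is unavoidable here; see Example \ref{ex:quantum}. The numerical consequences hold over $B$ itself. In the commutative case they are due to Gulliksen \cite{Gu}, Avramov \cite{Av}, and Avramov, Gasharov and Peeva \cite{AGP}.

\begin{introthm}[Corollary \ref{betti}]\label{thmB}
The series $(1-x^2)^c\sum_n\beta_nx^n$ is a polynomial, and the sequence $(\beta_n)$ is eventually constant or eventually strictly increasing. The even and the odd Betti numbers are eventually given by two polynomials in $n$ with the same leading term.
\end{introthm}

When the Betti numbers are bounded, the structure descends to $B$. Write $B_i$ for the algebra $A/(f_j: j\neq i)$, so that $B=B_i/(f_i)$.

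\begin{introthm}[Theorem \ref{bounded}]\label{thmC}
Suppose that $M\ne0$ has bounded Betti numbers, and put $r=\pd_AM-c+1$. Then
$$\bP_{\ge r}\cong\bO(\varphi_1,\tau_1)\oplus\dots\oplus\bO(\varphi_c,\tau_c),$$
where $(\varphi_i,\tau_i)$ is a reduced twisted matrix factorization of $f_i$ over $B_i$. In particular, $\beta_n=\beta_r$ for all $n\ge r$.
\end{introthm}

If $A$ has global dimension $d$, then $r\le d-c+1$, and this bound is optimal. When $c=1$, Theorem \ref{thmB} shows that every module has bounded Betti numbers. Theorem \ref{thmC} and its consequence for periodicity (Corollary \ref{periodic}) therefore contain all four parts of \cite[Theorem 4.7]{CCKM}, with $d$ in place of $d+1$ and with no Gorenstein hypothesis.

Kirkman, Kuzmanovich and Zhang \cite{KKZ} call a quotient of a noetherian AS-regular algebra a \emph{classical complete intersection} if it is defined by a regular sequence in which each element is normal modulo its predecessors. Our hypothesis cannot be weakened to theirs.

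\begin{introthm}[Examples \ref{ex:bounded} and \ref{ex:residue}]\label{thmD}
There is a classical complete intersection $B$, defined by three elements, with the following properties.
\begin{enumerate}
\item In odd characteristic, $B$ has a graded module whose Betti numbers are bounded but not eventually constant.
\item In characteristic zero, $k$ has bounded Betti numbers over $B$, but the algebra $\Ext_B(k,k)$ is not finitely generated.
\end{enumerate}
In characteristic zero there is also a classical complete intersection over which the Poincar\'e series of $k$ has a pole at $\sqrt{-1}$.
\end{introthm}

Part (2) gives a negative answer to the question from \cite{KKZ} of whether the Ext algebra of a classical complete intersection is noetherian. A positive answer for quotients of skew polynomial rings by normal elements is given in \cite{FM}.

Section \ref{sec:prelim} fixes notation, and Section \ref{sec:scalars} constructs $S$. Section \ref{sec:hmf} develops higher matrix factorizations over noncommutative local rings. Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} are proved in Section \ref{sec:ci}, and the examples are in Section \ref{sec:examples}.

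\section{Preliminaries}\label{sec:prelim}

Modules are left modules, and maps of graded modules have degree $0$ unless stated otherwise. Matrices act on row vectors from the right. We write $\bP_{\ge n}$ for the complex $\cdots\to P_{n+1}\to P_n$, reindexed to start in degree $0$. Over a nonzero left noetherian ring $C$, an injection $C^a\to C^b$ forces $a\le b$, a surjection forces $a\ge b$, and a surjection with $a=b$ is bijective \cite[\S1]{Lam}.

We recall twisted matrix factorizations from \cite[\S2]{CCKM}. Let $C$ be a connected graded, locally finite algebra, and let $f\in C$ be regular and normal of degree $e>0$. The \emph{normalizing automorphism} $\sigma$ is defined by $af=f\sigma(a)$. Put $N^{tw}=N^\sigma(-e)$, where $a$ acts on $N^\sigma$ as $\sigma(a)$. Multiplication by $f$ is then a homomorphism $\lambda_f\colon N^{tw}\to N$. A \emph{twisted matrix factorization} of $f$ is a pair of maps $\varphi\colon F\to G$ and $\tau\colon G^{tw}\to F$ of finitely generated graded free modules with $\varphi\tau=\lambda_f$ and $\tau\varphi^{tw}=\lambda_f$. Both maps are injective, and $F=G=0$ is allowed. We use the following facts \cite[Proposition 2.2, Construction 2.7]{CCKM}.
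\begin{itemize}
\item Reduction modulo $f$ of $\cdots\to F^{tw}\to G^{tw}\to F\to G$ gives a graded free $C/(f)$-resolution $\bO(\varphi,\tau)$ of $\coker\varphi$.
\item If $\varphi$ is an injection of finitely generated graded free modules and $f$ kills $\coker\varphi$, then $\varphi$ is part of a twisted matrix factorization.
\end{itemize}
The factorization is \emph{reduced} if $\varphi$ and $\tau$ have entries in $C_+$, that is, if $\bO(\varphi,\tau)$ is minimal.

From now on $A$, $f_1,\dots,f_c$ and $B$ are as in the introduction, with $c\ge1$. Thus $Af_i=f_iA$, and $f_i$ is a non-zerodivisor modulo $(f_1,\dots,f_{i-1})$. Since $A$ is left noetherian, it is locally finite. Put $e_i=\deg f_i$.

\begin{lemma}\label{commute}
Every permutation of $f_1,\dots,f_c$ is a regular sequence. The normalizing automorphisms $\sigma_i$ of the $f_i$ commute with each other, and $\sigma_i(f_j)=q_{ij}f_j$ for scalars $q_{ij}$ with $q_{ii}=1$ and $q_{ij}q_{ji}=1$.
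\end{lemma}

\begin{proof}
Let $f$ be normal of degree $e>0$ in a locally finite connected algebra $C$, and let $J$ be either its left or its right annihilator. The Hilbert series satisfy $H_{C/(f)}=(1-x^e)H_C+x^eH_J$. Hence $H_C\le H_{C/(f)}/(1-x^e)$ coefficientwise, with equality exactly when $f$ is regular. By iteration, the $f_i$ form a regular sequence in a given order if and only if $H_A=H_B/\prod_i(1-x^{e_i})$. This condition does not involve the order.

Let $i\ne j$. We have $f_i\sigma_i(f_j)=f_jf_i\in(f_j)$, and $f_i$ is regular modulo $f_j$. So $\sigma_i(f_j)\in(f_j)$, and comparing degrees gives $\sigma_i(f_j)=q_{ij}f_j$. Thus $f_jf_i=q_{ij}f_if_j$, which implies $q_{ij}q_{ji}=1$. The proportional elements $f_if_j$ and $f_jf_i$ have the same normalizing automorphism, so $\sigma_j\sigma_i=\sigma_i\sigma_j$.
\end{proof}

Let $\theta$ be an endomorphism of a module $X$ of finite length. Fitting's lemma gives $X=\im\theta^\ell\oplus\ker\theta^\ell$ for $\ell\gg0$. We call the projection onto the first summand the \emph{Fitting projector} of $\theta$. A homomorphism that intertwines two endomorphisms also intertwines their Fitting projectors.

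\section{Extension of scalars}\label{sec:scalars}

A regular normal element can be made central by multiplying it by a skew Laurent variable. We apply this familiar device to all the $f_i$ at once. We then invert enough elements to return to a local ring, where minimality makes sense.

\begin{cons}\label{consS}
Let
$$L=A((u_0))((u_1;\sigma_1))\cdots((u_c;\sigma_c))$$
be the iterated skew Laurent series ring in which $u_0$ is central and
$$u_ia=\sigma_i(a)u_i,\qquad u_ju_i=q_{ij}u_iu_j\qquad(a\in A,\ 1\le i,j\le c).$$
Here $\sigma_j$ is extended to the preceding stage by fixing $u_0$ and multiplying $u_i$ by $q_{ij}$ for $1\le i<j$. This gives an automorphism because the $\sigma_i$ commute.

The elements of $L$ are formal sums $\sum a_\alpha u^\alpha$, and those with all $a_\alpha\in k$ form a division ring. It contains the noetherian domain $T=k\langle u_0^{\pm1},\dots,u_c^{\pm1}\rangle$, and hence the Ore quotient division ring $D$ of $T$. The infinite field $K=k(u_0)\subset D$ is central in $L$. Comparing coefficients of $u^\alpha$ shows that multiplication $D\otimes_kA\to L$ is injective.

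Let $0\ne s\in T$. Since $A_ns\subset TA_n$, right multiplication by $s$ is an injective endomorphism of the finite-dimensional left $D$-space $DA_n$. It is therefore bijective, so $DA_ns^{-1}=DA_n$. It follows that $A_nD\subset DA_n$. Thus $A'=\bigoplus_nDA_n$ is a subring of $L$, graded with degree zero part $D$. We set
$$S=\prod_{n\ge0}DA_n,\qquad z_i=f_iu_i,\qquad R=S/(z_1,\dots,z_c),$$
where $S$ is the completion of the graded ring $A'$. We write $S_{\ge j}=\prod_{n\ge j}DA_n$, and $R_{\ge j}$ for its image in $R$.
\end{cons}

A ring is \emph{local} if it is a division ring modulo its Jacobson radical. Finitely generated modules over a left noetherian local ring have minimal free resolutions, with the usual properties.

\begin{prop}\label{propS}
\leavevmode
\begin{enumerate}
\item $S$ is left noetherian and local, with radical $\m=S_{\ge1}$ and $S/\m=D$.
\item For a finitely generated graded $A$-module $N$ we have $S\otimes_AN=\prod_nD\otimes_kN_n$. In particular, $S\otimes_A-$ is exact on such modules.
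\item $z_1,\dots,z_c$ is a central regular sequence in $\m$, and $R=S\otimes_AB$.
\item If $M$ is a finitely generated graded $B$-module with minimal resolution $\bP$, then $R\otimes_B\bP$ is a minimal $R$-free resolution of $R\otimes_BM$. Moreover, $\pd_S(R\otimes_BM)=\pd_AM$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The subring $TA\subset L$ is an iterated skew Laurent polynomial ring over $A$, so it is left noetherian. Every element of $A'$ has the form $s^{-1}a$ with $s\in T$ and $a\in TA$. Hence each left ideal of $A'$ is generated by its intersection with $TA$, and $A'$ is left noetherian. The ring $S$ is complete for the filtration $(S_{\ge j})$ and has associated graded ring $A'$. So $S$ is left noetherian, and $1+\m$ consists of units.

(2) The natural map from the left side to the right side is bijective when $N$ is free of finite rank. Both sides are right exact, and $N$ is finitely presented.

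(3) For $a\in A$ and $1\le j\le c$ we have
$$az_i=f_i\sigma_i(a)u_i=z_ia,\qquad u_jz_i=q_{ji}q_{ij}f_iu_iu_j=z_iu_j.$$
So $z_i$ commutes with $A$ and $D$, and is central in $S$. Since $z_i=u_if_i$, we have $Sz_i=Sf_i$, and so $S/(z_1,\dots,z_p)=S\otimes_AA/(f_1,\dots,f_p)$. Right multiplication by $f_{p+1}$ is injective on this module by (2). The same then holds for $z_{p+1}=u_{p+1}f_{p+1}$.

(4) On $B$-modules, $R\otimes_B-$ agrees with $S\otimes_A-$. Apply (2) to the minimal resolutions of $M$ over $B$ and over $A$, and note that $A_+\subset\m$.
\end{proof}

The Laurent series provide a way back from $R$ to $B$. Taking the coefficient of $u^0$ is an $A$-bimodule map $\varepsilon\colon L\to A$. It satisfies $\varepsilon(\lambda a)=\varepsilon(\lambda)a$ and $\varepsilon(\lambda)\in k$ for $\lambda\in D$. Applying it to the component of degree $n$ gives additive maps $\varepsilon_n$ from $R$ to the degree $n$ part of $B$, with $\varepsilon_n=0$ for $n<0$. For $b\in B$ of degree $j$ and $y\in R$ they satisfy
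\begin{equation}\label{eps}
\varepsilon_{n+j}(by)=b\,\varepsilon_n(y),\qquad\varepsilon_{n+j}(yb)=\varepsilon_n(y)\,b.
\end{equation}

Let $F$ and $F'$ be finitely generated graded free $B$-modules with chosen homogeneous bases, and let $\psi\colon R\otimes F\to R\otimes F'$ be $R$-linear. For basis elements $a$ of $F$ and $b$ of $F'$, apply $\varepsilon_{\deg a-\deg b}$ to the $(a,b)$ entry of $\psi$. This defines a graded $B$-linear map $\varepsilon(\psi)\colon F\to F'$.

\begin{lemma}\label{descent}
\leavevmode
\begin{enumerate}
\item If $\alpha$ and $\gamma$ are maps of finitely generated graded free $B$-modules, then $\varepsilon(\alpha\psi\gamma)=\alpha\,\varepsilon(\psi)\,\gamma$. In particular, $\varepsilon$ takes chain maps to chain maps.
\item If the reduction of $\psi$ modulo $\m$ is $1_D\otimes\psi_0$ for a graded $k$-linear map $\psi_0\colon k\otimes_BF\to k\otimes_BF'$, then $k\otimes_B\varepsilon(\psi)=\psi_0$.
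\item If $M$ is a finitely generated graded $B$-module and $R\otimes_BM$ maps onto $R$, then $M$ has a nonzero graded free summand.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is \eqref{eps} applied to the entries, and (2) holds because $\varepsilon$ is the identity on $k$. For (3), take a graded presentation $\partial\colon F_1\to F_0$ of $M$. There is a surjection $\psi\colon R\otimes F_0\to R$ with $\psi\partial=0$. It sends some basis element $a$ to a unit, and after composing with an automorphism of $R$ we may assume $\psi(a)=1$. Regard $R$ as $R\otimes B(-\deg a)$. Then $\varepsilon(\psi)\partial=0$ and $\varepsilon(\psi)(a)=1$, so $M$ maps onto $B(-\deg a)$.
\end{proof}

\section{Higher matrix factorizations}\label{sec:hmf}

In this section, $S$ is any left noetherian local ring whose center contains an infinite field $K$. We write $\m$ for its radical and $D=S/\m$. We fix a central regular sequence $z_1,\dots,z_c$ in $\m$ and put $R=S/(z_1,\dots,z_c)$. Modules, and the terms of complexes, are finitely generated.

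The constructions are those of the commutative theory \cite{Sh,Ei,AB,EP}, and the proof of Theorem \ref{localThm} follows the strategy of \cite{EP}. We give full proofs because those sources assume commutativity.

By Nakayama's lemma, central elements of $\m$ form a regular sequence if and only if their first Koszul homology vanishes, exactly as in the commutative case. Hence every $K$-basis of $\sum Kz_i$ is a regular sequence. Also, a relation $\sum z_iy_i=0$ in $S$ forces each $y_i$ to lie in $(z_1,\dots,z_c)$.

A \emph{lifting} of a complex $\bP$ of free $R$-modules consists of free $S$-modules $\tP_n$ and maps $\partial\colon\tP_n\to\tP_{n-1}$ that reduce to $\bP$. We can write
$$\partial^2=\sum_iz_it_i,\qquad t_i\colon\tP_{n+2}\to\tP_n.$$
The $t_i$ are Eisenbud's operators.

\begin{lemma}\label{natural}
Each $t_i$ reduces to a chain map on $\bP$. If $\psi\colon\bP\to\bP'$ is a chain map and $t_i'$ are operators for a lifting of $\bP'$, then $t_i'\psi-\psi t_i$ is null homotopic over $R$.
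\end{lemma}

\begin{proof}
Since $\partial$ commutes with $\partial^2$, we have $\sum z_i(\partial t_i-t_i\partial)=0$. This gives the first claim. For the second, lift $\psi$ to $S$ and write $\partial'\psi-\psi\partial=\sum z_ih_i$. Then
$$\sum z_i(t_i'\psi-\psi t_i)=\partial'^2\psi-\psi\partial^2=\sum z_i(\partial'h_i+h_i\partial),$$
and we compare the coefficients of $z_i$ modulo $(z_1,\dots,z_c)$.
\end{proof}

So the $t_i$ give well-defined operators on $\Ext_R(N,D)$ for every $R$-module $N$. They also give well-defined operators on $D\otimes_R\bP$ when $\bP$ is minimal.

\begin{lemma}\label{oneElement}
Let $g$ be a central non-zerodivisor in a ring $Q$. Let $(\tP_n)_{n\ge0}$ be free $Q$-modules with maps $\partial$ and $t$, of degrees $-1$ and $-2$, such that $\partial^2=gt$.
\begin{enumerate}
\item If $t\colon\tP_{n+2}\to\tP_n$ is surjective for all $n\ge0$, then $\bW=\ker t$ is a complex and $\bW\to\tP/g\tP$ is a quasi-isomorphism.
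\item The complex with terms $\tP_n\oplus\tP_{n-1}$ and differential
$$(v,w)\mapsto(\partial v+gw,\,-tv-\partial w)$$
is quasi-isomorphic to $\tP/g\tP$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $g$ is regular, $t$ commutes with $\partial$. So both of these are complexes.

(1) Suppose $\partial v=gw$. Applying $\partial$ gives $tv=\partial w$. Choose $w'$ with $tw'=w$. Then $v-\partial w'$ is killed by both $t$ and $\partial$, which proves surjectivity on homology. Next let $y$ be a cycle of $\bW$ with $y=\partial v+gw$, and again write $w=tw'$. Then $y=\partial v'$ with $v'=v+\partial w'$. Since $gtv'=\partial y=0$, we have $v'\in\bW$. This proves injectivity on homology.

(2) Sending $(v,w)$ to the class of $v$ is a surjective chain map. A cycle $(gv,w)$ in its kernel has $w=-\partial v$, so it is the boundary of $(0,v)$.
\end{proof}

\begin{cons}[Shamash, Eisenbud]\label{shamash}
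Let $\bU$ be an $S$-free resolution of an $R$-module $N$, with differential $s_0$. There are endomorphisms $s_\alpha$ of $\bU$ of degree $2|\alpha|-1$, for $0\ne\alpha\in\N^c$, such that
\begin{equation}\label{homotopies}
\Big(\sum_{\alpha\in\N^c}s_\alpha\chi^\alpha\Big)^2=\sum_iz_i\chi_i
\end{equation}
for central indeterminates $\chi_i$.

Indeed, for $|\alpha|=1$ we take null homotopies for the $z_i$. Let $|\gamma|\ge2$, and suppose the $s_\alpha$ with $|\alpha|<|\gamma|$ have been chosen so that \eqref{homotopies} holds in degrees below $|\gamma|$. Let $\theta$ be the sum of the $s_\alpha s_{\alpha'}$ with $\alpha+\alpha'=\gamma$ and $\alpha,\alpha'\ne0$. The series $\sum_{|\alpha|<|\gamma|}s_\alpha\chi^\alpha$ commutes with its square, and the coefficient of $\chi^\gamma$ in this identity gives $s_0\theta=\theta s_0$. A chain map of positive degree from a resolution to itself is null homotopic. So we can solve $s_0s_\gamma+s_\gamma s_0=-\theta$.

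Put $\tP=\bigoplus_\alpha\bU y^\alpha$, where the symbol $y^\alpha$ has degree $2|\alpha|$. Let $t_i$ lower $\alpha_i$ by one, acting as zero when $\alpha_i=0$. Then $\partial=\sum s_\alpha t^\alpha$ satisfies $\partial^2=\sum z_it_i$. We write $\Sh(\bU)$ for the complex $R\otimes_S\tP$. Its first differential is $R\otimes(U_1\to U_0)$.
\end{cons}

\begin{lemma}\label{shamashExact}
The complex $\Sh(\bU)$ is an $R$-free resolution of $N$.
\end{lemma}

\begin{proof}
We use induction on $c$, the case $c=0$ being trivial. Over $Q=S/(z_1,\dots,z_{c-1})$ we have $\partial^2=z_ct_c$. The map $t_c$ is surjective, and its kernel is the complex constructed from $\bU$ and $z_1,\dots,z_{c-1}$. Apply Lemma \ref{oneElement}(1).
\end{proof}

\begin{prop}\label{generic}
Let $c\ge1$, and let $N$ be an $R$-module with $\pd_SN<\infty$. Let $\bP$ be its minimal $R$-free resolution, and put $V=D\otimes_R\bP$. The operators $t_i$ commute on $V$. There are $a_1,\dots,a_c\in K$, not all zero, such that $t=\sum a_it_i$ maps $V_{n+2}$ onto $V_n$ for all $n\gg0$.
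\end{prop}

\begin{proof}
The right $D$-space $E=\Ext_R(N,D)$ is the graded dual of $V$. Compute it from $\Sh(\bU)$, with $\bU$ of finite length. The complex $\Hom_R(\Sh(\bU),D)$ is a finitely generated right module over $D[\chi]=D[\chi_1,\dots,\chi_c]$, where $\chi_i$ acts as the transpose of $t_i$, and its differential is $D[\chi]$-linear. So $E$ is a noetherian graded $D[\chi]$-module. By Lemma \ref{natural}, the $t_i$ commute on $V$.

Suppose $E\neq0$. Among the annihilators in the central subring $K[\chi]$ of nonzero homogeneous elements of $E$, choose a maximal one, $\mathfrak p$. The elements killed by $\mathfrak p$ form a nonzero graded $D[\chi]$-submodule $E'$. By maximality, every linear form outside $\mathfrak p$ acts injectively on $E'$. If $\mathfrak p$ contains all the $\chi_i$, then $E'$ is finite-dimensional over $D$.

Repeat this with $E/E'$. We obtain a finite filtration of $E$ in which each factor is either finite-dimensional or is acted on injectively by all linear forms outside a proper subspace of $\sum K\chi_i$. As $K$ is infinite, some nonzero form $\sum a_i\chi_i$ avoids all these subspaces. It acts injectively on $E$ in large degrees, and we dualize.
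\end{proof}

Given such $a_i$, choose an invertible matrix $(a_{ij})$ over $K$ with $a_{ic}=a_i$. Define $g_1,\dots,g_c$ by $z_i=\sum_ja_{ij}g_j$. Then
\begin{equation}\label{Qlift}
\partial^2=g_ct\quad\text{over}\quad Q=S/(g_1,\dots,g_{c-1}),\qquad\text{where }t=\sum a_it_i.
\end{equation}

The next definition is that of Eisenbud and Peeva \cite{EP}, read over a noncommutative ring. Let $g_1,\dots,g_c$ be a central regular sequence in $\m$, and put $S_{(p)}=S/(g_1,\dots,g_p)$.

\begin{defn}\label{defHMF}
A \emph{higher matrix factorization} $(\varphi,\tau)$ of $g_1,\dots,g_c$ consists of
\begin{itemize}
\item free $S$-modules $F$ and $G$, with chains of direct summands
$$0=F(0)\subset\dots\subset F(c)=F,\qquad0=G(0)\subset\dots\subset G(c)=G;$$
\item a map $\varphi\colon F\to G$ with $\varphi(F(p))\subset G(p)$ for all $p$;
\item maps $\tau_p\colon G(p)\to F(p)$ for $1\le p\le c$.
\end{itemize}
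For each $p$ we require that, after tensoring with $S_{(p-1)}$,
\begin{enumerate}
\item[(a)] $\varphi\tau_p=g_p$ on $G(p)$, and
\item[(b)] $\tau_p\varphi-g_p$ maps $F(p)$ into $F(p-1)$.
\end{enumerate}
The factorization is \emph{minimal} if all the maps have entries in $\m$.
\end{defn}

\begin{cons}\label{consOmega}
We construct free $S_{(p)}$-resolutions $\bO(p)$ whose first differential is $\varphi\colon S_{(p)}\otimes F(p)\to S_{(p)}\otimes G(p)$. Start with $\bO(0)=0$. Given $\bO(p-1)$, enlarge its terms in degrees $1$ and $0$ to obtain
$$\bU(p)\colon\quad\cdots\to\Omega(p-1)_3\to\Omega(p-1)_2\to S_{(p-1)}\otimes F(p)\xrightarrow{\varphi}S_{(p-1)}\otimes G(p).$$
This complex is exact in degrees at least $2$. If $v$ is a cycle of degree $1$, then (b) gives $g_pv\in S_{(p-1)}\otimes F(p-1)$. Since $g_p$ is regular, $v$ itself lies in this direct summand. So $v$ is a cycle of $\bO(p-1)$, and hence a boundary. By (a), $g_p$ kills $H_0(\bU(p))$.

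Thus $\bU(p)$ is an $S_{(p-1)}$-free resolution of an $S_{(p)}$-module. We set $\bO(p)=\Sh(\bU(p))$, formed with respect to the single element $g_p$. Finally, we put $\bO(\varphi,\tau)=\bO(c)$.
\end{cons}

Let $b_p$ and $b_p'$ be the ranks of $G(p)/G(p-1)$ and $F(p)/F(p-1)$. Passing from $\bO(p-1)$ to $\bU(p)$ adds $b_p+b_p'x$ to the generating function of the ranks, and $\Sh$ divides this function by $1-x^2$. Therefore
\begin{equation}\label{ranks}
\sum_j\rank\Omega(\varphi,\tau)_j\,x^j=\sum_{p=1}^c\frac{b_p+b_p'x}{(1-x^2)^{c-p+1}}.
\end{equation}
A free resolution is minimal exactly when its ranks are the Betti numbers. So if $\bO(\varphi,\tau)$ is minimal for one choice of the homotopies $s_\alpha$, it is minimal for every choice, and is then unique up to isomorphism.

\begin{thm}\label{localThm}
Let $N$ be an $R$-module with $\pd_SN<\infty$ and minimal $R$-free resolution $\bP$. There is a $K$-basis $g_1,\dots,g_c$ of $\sum Kz_i$ such that, for every $n\gg0$, we have $\bP_{\ge n}\cong\bO(\varphi,\tau)$ for some minimal higher matrix factorization $(\varphi,\tau)$ of $g_1,\dots,g_c$.
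\end{thm}

\begin{proof}
We use induction on $c$. If $c=0$, then $\bP_{\ge n}=0$ for $n\gg0$.

Let $c\ge1$. Choose $t$, $g_1,\dots,g_c$ and $Q$ as in Proposition \ref{generic} and \eqref{Qlift}, and let $\tP$ now denote the lifting to $Q$. Since $\pd_SR<\infty$, we may replace $N$ by one of its syzygies over $R$. By Nakayama's lemma we may then assume that $t\colon\tP_{j+2}\to\tP_j$ is surjective for all $j\ge0$.

The terms of $\bW=\ker t$ are direct summands of the $\tP_j$. They are therefore free, and the differential of $\bW$ has entries in the radical. By Lemma \ref{oneElement}(1), $\bW$ is the minimal $Q$-free resolution of $N$. Apply the inductive hypothesis to $\bW$. It replaces $g_1,\dots,g_{c-1}$ by another basis of their span, which affects neither $Q$ nor \eqref{Qlift}. For each $n\gg0$ it gives a minimal higher matrix factorization $(\varphi'\colon F'\to G',\tau')$ of $g_1,\dots,g_{c-1}$ with $\bW_{\ge n}\cong\bO(\varphi',\tau')$.

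Identify $Q\otimes\varphi'$ with $\partial\colon W_{n+1}\to W_n$. Add free summands to $F'$ and $G'$ to obtain free $S$-modules $F$ and $G$ with $Q\otimes F=\tP_{n+1}$ and $Q\otimes G=\tP_n$. Extend $\varphi'$ to a lifting $\varphi\colon F\to G$ of $\partial$. For $p<c$, keep the summands and the maps $\tau_p$ of $(\varphi',\tau')$.

Choose a section $s\colon\tP_n\to\tP_{n+2}$ of $t$, and let $\tau_c\colon G\to F$ lift $\partial s$. Over $Q$ we have
$$\varphi\tau_c=\partial^2s=g_c,\qquad t(\tau_c\varphi-g_c)=\partial ts\partial-g_ct=\partial^2-g_ct=0.$$
The second equation says that $\tau_c\varphi-g_c$ has image in $W_{n+1}=Q\otimes F(c-1)$. So $(\varphi,\tau)$ is a higher matrix factorization. It is minimal because $\partial$ has entries in the radical.

The complex $\bO(\varphi,\tau)$ resolves $\coker(P_{n+1}\to P_n)$. Put $\beta_j=\rank P_j$. The terms of $\bU(c)$ in degrees $0$ and $1$ have ranks $\beta_n$ and $\beta_{n+1}$. In degree $j\ge2$ the rank is $\rank W_{n+j}=\beta_{n+j}-\beta_{n+j-2}$. Hence the term of $\Sh(\bU(c))$ in degree $j$ has rank $\beta_{n+j}$. This resolution is therefore minimal, and so it is isomorphic to $\bP_{\ge n}$.
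\end{proof}

\section{Noncommutative complete intersections}\label{sec:ci}

We return to the rings $S$ and $R$ of Construction \ref{consS}. Throughout this section, $M$ is a finitely generated graded $B$-module with $\pd_AM<\infty$. We write $\bP$ for its minimal graded free resolution over $B$, and $\beta_n=\rank P_n$.

\begin{thm}\label{allModules}
There is a $K$-basis $g_1,\dots,g_c$ of $\sum Kf_iu_i$ and an integer $n_0$ such that, for each $n\ge n_0$,
$$R\otimes_B\bP_{\ge n}\cong\bO(\varphi,\tau)$$
for some minimal higher matrix factorization $(\varphi,\tau)$ of $g_1,\dots,g_c$ over $S$.
\end{thm}

\begin{proof}
By Proposition \ref{propS}, Theorem \ref{localThm} applies to $R\otimes_BM$, whose minimal resolution is $R\otimes_B\bP$.
\end{proof}

\begin{cor}\label{betti}
For $n\ge n_0$, the series $\sum_j\beta_{n+j}x^j$ has the form \eqref{ranks}, and $\beta_{n+1}\ge\beta_n$. The inequality is strict unless the Betti numbers are bounded. For $n\gg0$, the even and the odd Betti numbers are given by two polynomials in $n$, of degree less than $c$, with the same leading term.
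\end{cor}

\begin{proof}
The first claim follows from the theorem. Put $Q=S/(g_1,\dots,g_{c-1})$. Over $Q$ we have $\varphi\tau_c=g_c$. So $\varphi$ becomes surjective over the nonzero left noetherian ring $Q[g_c^{-1}]$, and $\beta_{n+1}\ge\beta_n$.

If equality holds, then $\varphi$ becomes bijective over this ring, and so $Q\otimes\varphi$ is injective. It is then a $Q$-free resolution of length at most one of $\coker(R\otimes\varphi)$. Applying $\Sh$ gives an $R$-free resolution all of whose terms have rank $\beta_n$. So the Betti numbers are bounded.

The two polynomials exist by \eqref{ranks}. Their leading terms agree because $\beta_n\le\beta_{n+1}\le\beta_{n+2}$.
\end{proof}

We turn to bounded resolutions. Recall that $B_i=A/(f_j:j\ne i)$. By Lemma \ref{commute}, $f_i$ is regular and normal in $B_i$. The splitting in the next proof is in the spirit of Carlson's theorem \cite{Ca} that the variety of an indecomposable module is connected. We perform it over $R$ and bring it down to $B$ by Lemma \ref{descent}.

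\begin{thm}\label{bounded}
Suppose that $M\ne0$ has bounded Betti numbers. Then $\pd_AM\ge c$. Put $r=0$ if $\pd_AM=c$ and $M$ has no nonzero free summand, and put $r=\pd_AM-c+1$ otherwise. There are reduced twisted matrix factorizations $(\varphi_i,\tau_i)$ of $f_i$ over $B_i$ and an isomorphism of complexes of graded $B$-modules
$$\bP_{\ge r}\cong\bigoplus_{i=1}^c\bO(\varphi_i,\tau_i).$$
In particular, $\beta_n=\beta_r$ for all $n\ge r$.
\end{thm}

\begin{proof}
Put $N=R\otimes_BM$, $\widehat\bP=R\otimes_B\bP$, and $V_n=D\otimes_k(k\otimes_BP_n)=D\otimes_R\widehat P_n$. Lift the differential $P_n\to P_{n-1}$ to a homogeneous matrix $X_n$ over $A$, and write
\begin{equation}\label{XY}
X_{n+2}X_{n+1}=\sum_if_iY_{i,n}=\sum_iz_i\,u_i^{-1}Y_{i,n}
\end{equation}
with homogeneous matrices $Y_{i,n}$ over $A$. The operator $t_i$ has matrix $u_i^{-1}Y_{i,n}$. If $\overline Y_{i,n}$ denotes the reduction modulo $A_+$, then $t_i\colon V_{n+2}\to V_n$ is given by
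\begin{equation}\label{tFormula}
\lambda\otimes v\mapsto\lambda u_i^{-1}\otimes v\overline Y_{i,n}.
\end{equation}
Choose $t=\sum a_it_i$, $g_c$ and $Q$ as in Proposition \ref{generic} and \eqref{Qlift}.

\smallskip
\emph{Step 1: the map $t\colon V_{n+2}\to V_n$ is bijective for all $n\ge r$.}
It is surjective for $n\gg0$, and the Betti numbers are eventually constant by Corollary \ref{betti}. So it is bijective for $n\gg0$. Lemma \ref{oneElement}(2) gives a $Q$-free resolution of $N$, from which we read off
\begin{equation}\label{torQ}
\Tor^Q_n(D,N)\cong\ker(t\colon V_n\to V_{n-2})\oplus\coker(t\colon V_{n+1}\to V_{n-1}).
\end{equation}
Thus $h=\pd_QN$ is finite. Also $h\ge1$, because $N\ne0$ is killed by $g_c$.

Factoring out a central non-zerodivisor lowers a finite projective dimension of a nonzero module by exactly one \cite[Theorem 4.3.3]{We}. Hence
$$h=\pd_SN-(c-1)=\pd_AM-c+1,$$
and in particular $\pd_AM\ge c$. By \eqref{torQ}, the map $t\colon V_{n+2}\to V_n$ is injective for $n\ge h-1$ and surjective for $n\ge h$.

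It remains to prove that $t\colon V_2\to V_0$ is surjective when $h=1$ and $M$ has no free summand. Let $0\to U_1\to U_0$ be the minimal $Q$-resolution of $N$, and let $s\colon U_0\to U_1$ be the null homotopy for $g_c$. Then $R\otimes s$ factors through $N$. If $s$ had a unit entry, then $N$ would map onto $R$, contrary to Lemma \ref{descent}(3). So $\Sh(\bU)$ is minimal. Its operator is surjective by construction, and Lemma \ref{natural} completes Step 1.

\smallskip
By Nakayama's lemma, $t\colon\widehat P_{n+2}\to\widehat P_n$ is bijective for $n\ge r$. So $\theta_i=t_it^{-1}$ is a chain endomorphism of $\widehat\bP_{\ge r}$. On $V_{\ge r}$, the $\theta_i$ commute with each other and with the $t_j$, and $\sum a_i\theta_i=1$. Let $\pi_i$ be the Fitting projector of $\theta_i$ on $V_n$, for $n\ge r$.

\smallskip
\emph{Step 2: each $\pi_i$ is obtained by extension of scalars from a graded projector on $k\otimes_BP_n$.}
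Call a subspace of $V_n$ \emph{rational} if it is $D\otimes_kV'$ for a graded subspace $V'$ of $k\otimes_BP_n$. By \eqref{tFormula}, each $t_j$ sends rational subspaces to rational subspaces, and the kernels of its powers are rational. Let $\ell$ be an upper bound for the Betti numbers. Then
$$\im(\pi_i|V_n)=\theta_i^\ell(V_n)=t_i^\ell(V_{n+2\ell})$$
is rational.

Let $Z_n=\ker(\pi_i|V_n)=\ker(\theta_i^\ell|V_n)$. For $n\ge r+2\ell$, this is the kernel of $t^\ell\theta_i^\ell=t_i^\ell$, so it is rational. For every $n\ge r$ we have $t(Z_{n+2})=Z_n$ and $t_j(Z_{n+2})\subset Z_n$. Hence $Z_n=\sum_jt_j(Z_{n+2})$. Descending induction now shows that every $Z_n$ is rational, which proves Step 2.

\smallskip
\emph{Step 3: there is a decomposition $\bP_{\ge r}=\bigoplus_i\bP^{(i)}$ such that $t_i$ is bijective on $D\otimes\bP^{(i)}$.}
The $\pi_i$ commute. On the image of $\prod_i(1-\pi_i)$ all the $\theta_i$ are nilpotent, and hence so is $\sum a_i\theta_i=1$. This product is therefore zero. It follows that
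$$\eta_i=\pi_i\prod_{j<i}(1-\pi_j)\qquad(1\le i\le c)$$
are orthogonal idempotents with sum $1$. They commute with $t$ and with the $\theta_j$. Since $\theta_i$ is bijective on $\im\eta_i$, the map $t_i=\theta_it$ sends $\eta_iV_{n+2}$ bijectively onto $\eta_iV_n$.

Each module $\widehat P_n/R_{\ge j}\widehat P_n$ has finite length. The Fitting projectors of $\theta_i$ on these modules are compatible with the differentials and with changing $j$. As $R$ is complete, they define in the limit a chain endomorphism of $\widehat\bP_{\ge r}$ that reduces to $\pi_i$. So $\eta_i$ is also the reduction of a chain endomorphism $\widehat\eta_i$.

By Step 2 and Lemma \ref{descent}, $\varepsilon(\widehat\eta_i)$ is a graded chain endomorphism of $\bP_{\ge r}$ that induces $\eta_i$ on $V$. Form its Fitting projector in each homological and internal degree. This gives a $B$-linear idempotent chain map that again induces $\eta_i$. Its image $\bP^{(i)}$ is a complex of graded free modules with $D\otimes\bP^{(i)}=\im\eta_i$. The sum map $\bigoplus_i\bP^{(i)}\to\bP_{\ge r}$ is bijective modulo $B_+$, so it is an isomorphism. Thus each $\bP^{(i)}$ is a minimal resolution.

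\smallskip
\emph{Step 4: each $\bP^{(i)}$ comes from a twisted matrix factorization.}
Choose the bases and the matrices in \eqref{XY} anew, in block diagonal form for this decomposition. By Lemma \ref{natural}, the operators on $V_{\ge r}$ are unchanged. Restrict to the $i$th block and reduce to $B_i$. We obtain homogeneous matrices over $B_i$, indexed as before, with
$$X_{n+2}X_{n+1}=f_iY_n\qquad(n\ge r).$$
By Step 3 and \eqref{tFormula}, $Y_n$ is invertible modulo $(B_i)_+$, and so it is invertible.

Since $f_i$ is normal, it follows that the row space of $X_{n+1}$ contains $f_iv$ for every row vector $v$ over $B_i$. In particular, the cokernel of $X_{r+1}$ over $B_i$ is killed by $f_i$. It is therefore the module resolved by $\bP^{(i)}$. Suppose $vX_{r+1}=0$, and write $f_iv=wX_{r+2}$. Then $wf_iY_r=f_ivX_{r+1}=0$. So $w=0$, and hence $v=0$.

Thus $X_{r+1}$ defines an injection $\varphi_i$, which is part of a twisted matrix factorization $(\varphi_i,\tau_i)$ of $f_i$ over $B_i$. Because the $Y_n$ are invertible, the resolutions $\bO(\varphi_i,\tau_i)$ and $\bP^{(i)}$ have the same ranks. So the former is minimal and the two are isomorphic. Finally, $\varphi_i$ and $\tau_i$ are injective and $B_i$ is left noetherian, so all these ranks are equal.
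\end{proof}

The summands may repeat with different shifts of the internal grading. So in the next statement, periodicity refers to complexes of ungraded modules. When the $f_i$ have equal degrees, and in particular when $c=1$, the periodicity in (2) holds up to a single shift, as in \cite{CCKM}.

\begin{cor}\label{periodic}
Let $M\ne0$.
\begin{enumerate}
\item The whole resolution $\bP$ has the form $\bigoplus_i\bO(\varphi_i,\tau_i)$ if and only if the Betti numbers are bounded, $\pd_AM=c$, and $M$ has no nonzero free summand. This holds whenever $\bP$ is periodic.
\item Suppose each $\sigma_i^m$ induces the identity on $B$, for some $m\ge1$. Then $\bP$ is eventually periodic if and only if the Betti numbers are bounded. In that case $\bP_{\ge r}$ has period dividing $2m$. Moreover, $\bP$ itself is periodic if and only if the conditions in (1) hold.
\end{enumerate}
\end{cor}

\begin{proof}
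Let $(\varphi,\tau)$ be a reduced factorization of $f_i$ over $B_i$. Then
$$\pd_A\coker\varphi\le1+\pd_AB_i\le c.$$
A homomorphism $\coker\varphi\to B$, graded or not, is given by a column $v$ over $B_i$ with $[\varphi]v=f_iw$ for some column $w$. Here brackets denote matrices. Since $[\tau][\varphi]=f_iI$, we get $f_iv=[\tau]f_iw$, and so $v=\sigma_i([\tau])w$. The homomorphism therefore has image in $B_+$. It follows that a direct sum of such cokernels has no nonzero free summand. Together with Theorem \ref{bounded}, this proves the equivalence in (1).

If $\bP$ is periodic, its Betti numbers are bounded and $M$ is isomorphic to one of its own $n$th syzygies with $n\ge r$. Every truncation of $\bO(\varphi,\tau)$ again comes from a reduced factorization. So this syzygy is a direct sum of cokernels as above, and the conditions in (1) hold.

For (2), note that the $m$th power of the twist by $\sigma_i$ is just a shift of grading on $B$-modules. So each $\bO(\varphi_i,\tau_i)$ has period dividing $2m$. Now apply Theorem \ref{bounded} and (1).
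\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}\label{ex:quantum}
Let $A=k\langle x,y\rangle/(yx-qxy)$ with $q\neq0$ and $q^2\ne1$. Take $f_1=x^2$ and $f_2=y^2$. In the minimal resolution of $M=B/Bx\oplus B/By$, every differential is $\diag(x,y)$. Both summands in Theorem \ref{bounded} are nonzero: they come from the factorizations $x\cdot x$ and $y\cdot y$.

If $ab\ne0$, then $(ax^2+by^2)x=ax^3+q^2bxy^2$ is not a left multiple of $ax^2+by^2$. So the only normal elements in the span of $f_1$ and $f_2$ are the multiples of $x^2$ and of $y^2$. The same is true after any commutative extension of $k$. The cokernel of $\diag(x,y)$ over $A/(x^2)$ is not killed by $y^2$, and symmetrically with $x$ and $y$ exchanged. Thus condition (a) of Definition \ref{defHMF} fails over $A$ for every syzygy of $M$, whichever normal basis of this span is used.

Over $S$ we may take $g_1=y^2u_2-x^2u_1$ and $g_2=x^2u_1$. With $F(1)=G(1)=0$, the maps $\varphi=\diag(x,y)$ and $\tau_2=\diag(u_1x,u_2y)$ form a higher matrix factorization.
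\end{example}

\begin{example}\label{ex:sharp}
Let $A=k[x_1,\dots,x_d]$ with $d\ge c$, and let $f_i=x_i^2$ for $i\le c$. The module $M=B/(x_{c+1},\dots,x_d)$ has $\pd_AM=d$, $\beta_{d-c}=1$ and $\beta_{d-c+1}=0$. So the number $d-c+1$ cannot be lowered in Theorem \ref{bounded}.
\end{example}

The remaining examples concern normalizing sequences. They use enveloping algebras of nilpotent Lie superalgebras, which are a familiar source of cohomology that is not finitely generated. The point here is that these algebras are classical complete intersections.

\begin{cons}\label{consEx}
Fix $m\ge1$. Let $H$ be the graded vector space with basis $v_0,\dots,v_m$, where $\deg v_i=i+1$. Define $\delta(v_i)=v_{i+1}$ for $i<m$, and $\delta(v_m)=0$. Put $p_{ii}=v_i^2$, and $p_{ij}=v_iv_j+v_jv_i$ for $i<j$. Let $\Gamma$ be the quotient of the tensor algebra on $H$ in which all the $p_{ij}$ are made central; this is the generic Clifford algebra.

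The algebra $\Gamma$ is the iterated Ore extension of the polynomial ring $k[p_{ij}:i<j]$ by $v_0,\dots,v_m$, with relations $v_jv_i=-v_iv_j+p_{ij}$. It is free over the polynomial ring $k[p_{ij}:i\le j]$. Its quotient by all the $p_{ij}$ is the exterior algebra $\Lambda$ on $H$. As an ordinary derivation of the tensor algebra, $\delta$ preserves the span of the $p_{ij}$. So it induces derivations of $\Gamma$ and of $\Lambda$. Put
$$A=\Gamma[w;\delta],\qquad B=\Lambda[w;\delta],\qquad\text{where }wa-aw=\delta(a)\text{ and }\deg w=1.$$
As an iterated graded Ore extension of a polynomial ring, $A$ is noetherian and AS-regular \cite{AST}. List the $p_{ij}$ in order of nonincreasing degree. Since $\delta$ raises degrees, each is central in $A$ modulo its predecessors. They form a regular sequence because $A$ is free over $k[p_{ij}:i\le j]$ on both sides. So $B$ is a classical complete intersection, defined by three elements when $m=1$.

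Let $M$ be a finite-dimensional graded $B$-module with minimal $\Lambda$-free resolution $\bU$. Suppose $\omega$ is a $k$-linear chain map on $\bU$, of internal degree $1$, that lifts the action of $w$ and satisfies $\omega(ay)=a\omega(y)+\delta(a)y$ for $a\in\Lambda$. The standard exact sequence
$$0\to B\otimes_\Lambda M(-1)\to B\otimes_\Lambda M\to M\to0$$
for an Ore extension has first map $b\otimes y\mapsto bw\otimes y-b\otimes wy$. So the cone of the map $b\otimes y\mapsto bw\otimes y-b\otimes\omega(y)$ on $B\otimes_\Lambda\bU$ is a $B$-free resolution of $M$. Writing $\omega_n$ for the map induced on $k\otimes_\Lambda U_n$, we obtain
\begin{equation}\label{oreTor}
\Tor_n^B(k,M)\cong\coker\omega_n\oplus(\ker\omega_{n-1})(-1).
\end{equation}
\end{cons}

\begin{example}\label{ex:bounded}
Take $m=1$ and $\lambda\in k$. Let $U_n=\Lambda a_n\oplus\Lambda b_n$, with $\deg a_n=2n$ and $\deg b_n=2n+1$, and set
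$$\partial a_n=v_1a_{n-1}+v_0b_{n-1},\qquad\partial b_n=v_1b_{n-1}.$$
This complex is an extension of two shifted copies of the minimal resolution of $\Lambda/\Lambda v_1$, so it is a minimal resolution. Define $\omega(a_n)=(n-\lambda)b_n$ and $\omega(b_n)=0$, and extend by the rule in Construction \ref{consEx}. Then
$$\omega\partial a_n=(n-1-\lambda)v_1b_{n-1}+\delta(v_0)b_{n-1}=(n-\lambda)v_1b_{n-1}=\partial\omega a_n,$$
and $\omega\partial b_n=0=\partial\omega b_n$. So $\omega$ is a chain map, and it makes $M_\lambda=H_0(\bU)$ a four-dimensional graded $B$-module.

The kernel of $\omega_n$ has dimension $2$ if $n=\lambda$ in $k$, and dimension $1$ otherwise. By \eqref{oreTor}, for $n\ge1$,
$$\beta_n(M_\lambda)=\begin{cases}3&\text{if $n=\lambda$ or $n=\lambda+1$ in $k$,}\\2&\text{otherwise.}\end{cases}$$
In odd characteristic, the Betti numbers of $M_0$ take both values infinitely often. In characteristic zero, taking $\lambda$ to be a large integer shows that bounded Betti numbers can become constant arbitrarily late. So Theorem \ref{bounded} fails for this normalizing sequence in both cases.
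\end{example}

\begin{example}\label{ex:residue}
Let $\operatorname{char}k=0$ and $M=k$. Take for $\bU$ the Koszul resolution $U_n=\Lambda\otimes\operatorname{Sym}^nH$, and let $\omega$ be $\delta$ acting as a derivation on both factors. Then $\omega_n$ is the action of $\delta$ on $\operatorname{Sym}^nH$.

For $m=1$, the cokernel of $\omega_n$ is spanned by $v_0^n$ and the kernel by $v_1^n$. So
$$\Tor_n^B(k,k)\cong k(-n)\oplus k(-2n+1)\qquad(n\ge1).$$
Measured by the internal degrees of $\Tor$, a product of classes in $\Ext^i_B(k,k)$ and $\Ext_B^{n-i}(k,k)$, with $0<i<n$, has degree at most $(2i-1)+(2(n-i)-1)=2n-2$. The class of degree $2n-1$ in $\Ext^n_B(k,k)$ is therefore indecomposable for every $n$. Hence $\Ext_B(k,k)$ is not finitely generated, and so it is neither left nor right noetherian.

The Betti numbers of $k$ are $1,2,2,2,\dots$. By \cite[Theorem 1.11(c)]{KKZ}, the Ext algebra of a noncommutative hypersurface is noetherian, so $B$ is not a hypersurface. This also settles the two questions stated after that theorem: an Ext algebra of GK-dimension one need not be noetherian, and it need not come from a hypersurface.

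For $m=3$, identify $H$ with the four-dimensional irreducible representation of $\mathfrak{sl}_2$, with $\delta$ acting as a nonzero nilpotent element. Then $\dim\ker\omega_n$ is the dimension of the space of covariants of degree $n$ of the binary cubic. These covariants have generators of degrees $1,2,3,4$ and one relation, of degree $6$ \cite{Sp}. By \eqref{oreTor},
$$\sum_n\beta_n(k)x^n=\frac{(1+x)(1+x^3)}{(1-x)(1-x^2)(1-x^4)}.$$
This series has a pole at $\sqrt{-1}$. So the first assertion of Theorem \ref{thmB} also fails for normalizing sequences.
\end{example}

\begin{thebibliography}{99}

\bibitem{AST} M.~Artin, W.~Schelter and J.~Tate, \emph{Quantum deformations of $GL_n$}, Comm. Pure Appl. Math. \textbf{44} (1991), 879--895.

\bibitem{Av} L.~L. Avramov, \emph{Modules of finite virtual projective dimension}, Invent. Math. \textbf{96} (1989), 71--101.

\bibitem{AB} L.~L. Avramov and R.-O. Buchweitz, \emph{Homological algebra modulo a regular sequence with special attention to codimension two}, J. Algebra \textbf{230} (2000), 24--67.

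\bibitem{AGP} L.~L. Avramov, V.~N. Gasharov and I.~V. Peeva, \emph{Complete intersection dimension}, Publ. Math. IH\'ES \textbf{86} (1997), 67--114.

\bibitem{Be} P.~A. Bergh, \emph{Twisted support varieties}, arXiv:0708.3917.

\bibitem{BE} P.~A. Bergh and K.~Erdmann, \emph{Matrix factorizations for quantum complete intersections}, arXiv:1710.07523.

\bibitem{Ca} J.~F. Carlson, \emph{The variety of an indecomposable module is connected}, Invent. Math. \textbf{77} (1984), 291--299.

\bibitem{CCKM} T.~Cassidy, A.~Conner, E.~Kirkman and W.~F. Moore, \emph{Periodic free resolutions from twisted matrix factorizations}, arXiv:1307.8415. Numbering refers to the 2013 preprint.

\bibitem{Ch} X.-W. Chen, \emph{Higher-dimensional module factorizations and complete intersections}, arXiv:2502.07483.

\bibitem{Ei} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

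\bibitem{EP} D.~Eisenbud and I.~Peeva, \emph{Matrix factorizations for complete intersections and minimal free resolutions}, arXiv:1306.2615; see also \emph{Minimal free resolutions over complete intersections}, Lecture Notes in Math. 2152, Springer, 2016.

\bibitem{FM} L.~Ferraro and W.~F. Moore, \emph{Differential graded algebra over quotients of skew polynomial rings by normal elements}, arXiv:1902.06607.

\bibitem{FMP} L.~Ferraro, W.~F. Moore and J.~Pollitz, \emph{Support varieties over skew complete intersections via derived braided Hochschild cohomology}, arXiv:2101.12287.

\bibitem{Gu} T.~H. Gulliksen, \emph{A change of ring theorem with applications to Poincar\'e series and intersection multiplicity}, Math. Scand. \textbf{34} (1974), 167--183.

\bibitem{KKZ} E.~Kirkman, J.~Kuzmanovich and J.~J. Zhang, \emph{Noncommutative complete intersections}, J. Algebra \textbf{429} (2015), 253--286; arXiv:1302.6209.

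\bibitem{Lam} T.~Y. Lam, \emph{Lectures on modules and rings}, Graduate Texts in Math. 189, Springer, 1999.

\bibitem{MU} I.~Mori and K.~Ueyama, \emph{Noncommutative matrix factorizations with an application to skew exterior algebras}, arXiv:1806.07577.

\bibitem{Sh} J.~Shamash, \emph{The Poincar\'e series of a local ring}, J. Algebra \textbf{12} (1969), 453--470.

\bibitem{Sp} T.~A. Springer, \emph{Invariant theory}, Lecture Notes in Math. 585, Springer, 1977.

\bibitem{We} C.~A. Weibel, \emph{An introduction to homological algebra}, Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
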